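\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\scrC}{\mathscr{C}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\rmm}{\mathrm{m}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\hgt}[1]{\lVert#1\rVert_{k_\infty}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
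\numberwithin{equation}{section}

\begin{document}

\title[Counting on ternary affine quadrics]{A short proof of effective counting and equidistribution for ternary affine quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of R.~Zhang's effective equidistribution theorem for
translates of a divergent diagonal orbit over a number field, and of the
resulting smoothed count on ternary affine quadrics. After the translating
element is averaged over a box, a single Fourier estimate applies at every
height in the cusp. In an appendix we remove the smoothing for rotation
invariant norms, without using Eisenstein series.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Duke--Rudnick--Sarnak \cite{DRS93} and Eskin--McMullen
\cite{EM93}, integral points on a homogeneous variety $G/H$ have been counted
by following the translates of a closed $H$-orbit in $G/\Gamma$. If $H$ is
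symmetric and this orbit has finite volume, then effective mixing leads to a
power saving \cite{BO12}.

For a ternary affine quadric with split stabilizer the orbit has infinite
volume. Over $\Q$, Oh and Shah \cite{OS14} found the main term, of order
$T\log T$, with a logarithmic saving. Kelmer and Kontorovich \cite{KK18,KK20}
obtained a second term and a power saving from Fourier expansions in the cusp
and Eisenstein series.

Recently Zhang \cite{Zha26} proved a smoothed count of the same precision over
every number field, with mixing as the only spectral input. That proof
establishes H\"older-type estimates on a compactification with a corner, and it
distinguishes two regimes. The focusing regime rests on an effective Kronecker
theorem for lines in tori. In the generic regime the orbit is cut into short
pieces, each thickened in its own coordinates. The main terms then come from
height zeta functions and a Tauberian theorem.

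In this note we prove the same theorems from the same mixing estimate, with no
compactification and no division into regimes. The volumes are computed by
Dirichlet's hyperbola method. No result proved in \cite{Zha26} is used.

\subsection{Notation}

\begin{itemize}
\item $k$ is a number field of degree $l$ with ring of integers $\calO_k$. It
has $n$ archimedean places $\nu$, of local degrees $n_\nu\in\{1,2\}$, and
$k_\infty:=\prod_\nu k_\nu$. Operations in $k_\infty$ are coordinatewise. We put
\[
 |t|:=\max_\nu|t_\nu|,\qquad \Nm(t):=\prod_\nu|t_\nu|^{n_\nu},
 \qquad\text{so that}\quad \Nm(t)\le|t|^l .
\]
\item Each $k_\nu^2$ carries its standard Euclidean norm, and each $k_\nu^3$ an
arbitrary one. For $v$ in $k_\infty^2$ or $k_\infty^3$ we put
$\hgt{v}:=\prod_\nu\norm{v_\nu}^{n_\nu}$. The standard basis of $k^2$ is
$e_1,e_2$.
\item $G:=\SL_2(k_\infty)$, with a fixed right invariant Riemannian metric.
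$K_0$ is the product of the groups $\SO(2)$ at the real places and $\SU(2)$ at
the complex places. The subgroups $H$, $U=U^+$ and $U^-$ consist respectively of
the elements
\[
 h_t:=\begin{bmatrix}t&0\\0&t^{-1}\end{bmatrix},\qquad
 u_r:=\begin{bmatrix}1&r\\0&1\end{bmatrix},\qquad
 u^-_r:=\begin{bmatrix}1&0\\r&1\end{bmatrix}
 \qquad(t\in k_\infty^\times,\ r\in k_\infty).
\]
\item $\Gamma\le\SL_2(k)$ is commensurable with $\SL_2(\calO_k)$. The space
$Y:=G/\Gamma$ has invariant probability measure $\rmm_Y$, induced by a Haar
measure $\rmm_G$.
\item Test functions $\varphi\in C_c^\infty(Y)$ are supported in a fixed but
arbitrary compact set $\scrC$, and $\calS(\varphi)$ is the $L^2$-Sobolev norm of
a fixed, sufficiently large order $d$. Implied constants may depend on $\scrC$
and on the other fixed data, but never on $\varphi$. Exponents do not depend on
$\scrC$.
\end{itemize}

\subsection{Counting}

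Fix a nondegenerate ternary quadratic form $q$ over $k$ and $m\in k^\times$ with
$-m\det q$ a square, and let $x\in k^3$ satisfy $q(x)=m$. The group
$\mathrm{Spin}_q\cong\SL_2$ acts on $k^3$ by its adjoint representation, and the
stabilizer of $x$ is a maximal $k$-split torus. For $g\in G$ set
\[
 N_{g\Gamma x,T}:=\#\{v\in g\Gamma x \mid \hgt{v}\le T\},\qquad
 N_{\Gamma x,T}(\varphi):=\int_Y\varphi(g\Gamma)\,N_{g\Gamma x,T}\,
 \diff\rmm_Y(g\Gamma).
\]

\begin{thm}[Zhang]\label{thm:count}
There are $c_1,c_2>0$, $\delta\in(0,\frac12)$ and monic polynomials $p_1,p_2$ of
degrees $n$ and $n-1$ with the following property. For every real
$K_0$-invariant $\varphi\in C_c^\infty(Y)$ with $\rmm_Y(\varphi)=1$ there is
$c(\varphi)\in\R$ such that, for $T\ge2$,
\[
 N_{\Gamma x,T}(\varphi)=c_1Tp_1(\log T)+c(\varphi)\,c_2Tp_2(\log T)
 +O\big(\calS(\varphi)T^{1-\delta}\big).
\]
\end{thm}

This is \cite[Theorem 1.1]{Zha26}. The statement printed there has $T^n$ and
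$T^{n-\delta}$ in the last two terms. The form above is the one derived in
\cite[\S2.2]{Zha26}, and it implies the printed one.

\subsection{Equidistribution of the translated orbit}

Write $[H]:=H\Gamma/\Gamma$. Elements of $H\cap\Gamma$ have units on the
diagonal, so
\[
 s(h_t\Gamma):=\Nm(t)
\]
is a well defined function on $[H]$. Its fibres are compact by Dirichlet's unit
theorem. Let $\diff z$ be the $H$-invariant measure on $[H]$ whose image under
$s$ is $\frac1l\frac{\diff s}{s}$. This is the measure $\rmm_{[H]}$ of
\cite{Zha26}. For $z\in[H]$, let $\varphi_\pm(z)$ be the mean of $\varphi$ over
the compact orbit $U^\pm z$, and define
\begin{equation}\label{eq:D}
 \scrD^\pm(\varphi):=\int_{[H]}
 \Big(\varphi_\pm(z)-\one_{\{s(z)^{\pm1}>1\}}\,\rmm_Y(\varphi)\Big)\,\diff z .
\end{equation}
One integration by parts in $s$ turns these into the expressions used in
\cite{Zha26}.

\begin{thm}[Zhang]\label{thm:equi}
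The integrals \eqref{eq:D} converge, and $\scrD^\pm(\varphi)\ll\calS(\varphi)$.
There is $\delta\in(0,1)$ such that, for all $g\in G$ and all $K_0$-invariant
$\varphi\in C_c^\infty(Y)$,
\[
 \int_{[H]}\varphi(gz)\,\diff z=\frac1l\log T_g\cdot\rmm_Y(\varphi)
 +\scrD^+(\varphi)+\scrD^-(\varphi)+O\big(\calS(\varphi)T_g^{-\delta}\big),
\]
where $T_g:=\hgt{ge_1}\hgt{ge_2}$.
\end{thm}

\subsection{Outline of the paper}

By symmetry it is enough to treat one half of the orbit, translated by a
unipotent element $u_r$. We compare $\varphi(u_rz)$ with the constant term
$\varphi_+(z)$ of its Fourier expansion along $U$. This plan is that of Kelmer
and Kontorovich \cite{KK18}, as is the bound on Fourier coefficients in
Lemma~\ref{lem:fourier}. That bound comes from Margulis's thickening argument
\cite{Mar04,KM96}.

The simplification lies in the treatment of the nonzero frequencies. In
\cite{KK18,KK20} they give oscillatory integrals along the orbit, which are
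estimated piece by piece. We observe instead that the integral over the half
orbit hardly changes when $r$ moves in a box with sides about $\ep(1+|r_\nu|)$.
So we may average $r$ over this box, and \emph{then fix the point $z$}. The
average multiplies each Fourier coefficient by a value of the Fourier transform
of a bump function. Since nonzero algebraic integers have norm at least one,
this factor is small enough for all nonzero frequencies at once, at every height
and over every number field. The way we distribute the height of $z$ among the
places in Step~2 of Sec.~\ref{sec:half} is taken from \cite[\S2.5]{Zha26}.

We first deduce Theorem~\ref{thm:count} from Theorem~\ref{thm:equi}
(Sec.~\ref{sec:count}) and reduce the latter to a half orbit
(Sec.~\ref{sec:reduce}). The half orbit is treated in Sec.~\ref{sec:fourier} and
\ref{sec:half}. App.~\ref{app:vol} contains the volume computation.
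App.~\ref{app:sharp}, which is not needed for the two theorems, passes to the
unsmoothed count.

\section{Translates of the divergent orbit}

\subsection{Preliminaries}

The one deep result we use is effective mixing.

\begin{thm}\label{thm:mix}
There is $\kappa_0\in(0,1)$ such that, for all $\varphi,\psi\in C_c^\infty(Y)$
and $t\in k_\infty^\times$,
\[
 \int_Y\varphi(h_ty)\psi(y)\,\diff\rmm_Y(y)=\rmm_Y(\varphi)\rmm_Y(\psi)
 +O\big(\calS(\varphi)\calS(\psi)\Nm(t)^{-\kappa_0}\big).
\]
\end{thm}

See \cite[Theorem 1.12, Lemma 3.1 and Corollary 3.5]{KM99} or
\cite[Theorem 10.2]{BO12}. It is also the estimate quoted as
\cite[Theorem 2.1]{Zha26}, applied to the conjugate of $h_t$ by the rotation
through $\pi/4$. By the Sobolev embedding on $\scrC$, we have
\begin{equation}\label{eq:lip}
 |\varphi(y)|\ll\calS(\varphi),\qquad
 |\varphi(py)-\varphi(y)|\ll\mathrm{dist}(p,1)\,\calS(\varphi)
 \qquad(p\in G,\ y\in Y).
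\end{equation}

Let $\Lambda:=\{v\in k_\infty\mid u_v\in\Gamma\}$, and give the torus
$\T:=k_\infty/\Lambda$ the Haar measure $\diff v$ of mass one. Put
$e(v):=\exp(2\pi i\Tr_{k_\infty/\R}v)$. The characters of $\T$ are
$v\mapsto e(\xi v)$, with $\xi$ in the dual lattice $\Lambda^*$. Three standard
facts will be needed.

\begin{itemize}
\item[(F1)] \emph{Every nonzero $\xi\in\Lambda^*$ has $\Nm(\xi)\gg1$.} Indeed,
$\Lambda$ and $\Lambda^*$ are commensurable with $\calO_k$.
\item[(F2)] \emph{If $z\in[H]$ and $\tau\in k_\infty^\times$ satisfy
$\Nm(\tau)\asymp s(z)$, then $z=h_t\Gamma$ for some $t$ with
$|t_\nu|\asymp|\tau_\nu|$ for all $\nu$.} This is the compactness of the fibres
of $s$.
\item[(F3)] \emph{There is $c\in(0,1)$, depending on $\scrC$, such that
$\varphi(g\Gamma)=0$ whenever $\hgt{ge_1}<c$.} Indeed, if $g\Gamma\in\scrC$,
then $g=g_0\gamma$ with $g_0$ bounded and $\gamma\in\Gamma$. The vector
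$\gamma e_1\in k^2$ is nonzero and has bounded denominator, so
$\hgt{ge_1}\asymp\hgt{\gamma e_1}\gg1$.
\end{itemize}

\subsection{Counting from equidistribution}\label{sec:count}

We assume Theorem~\ref{thm:equi} and prove Theorem~\ref{thm:count}. Maximal
split tori are conjugate over $k$, so $x=\gamma x_0$, where $\gamma\in\SL_2(k)$
and $x_0$ has stabilizer $H$. Replacing $\Gamma$ by $\gamma^{-1}\Gamma\gamma$
and $\varphi$ by its right translate, we may assume that $x=x_0$.

Let $B_T:=\{gH\mid\hgt{gx}\le T\}$, and let $\rmm_{G/H}$ be the invariant measure
compatible with $\rmm_G$ and $\diff z$. The set $B_T$ is compact, because
$q(gx)=m$ bounds each local factor of $\hgt{gx}$ from below. Since
$N_{g\Gamma x,T}=\sum_{\gamma\in\Gamma/(H\cap\Gamma)}\one_{B_T}(g\gamma H)$,
unfolding as in \cite{DRS93,EM93} gives
\begin{align*}
 N_{\Gamma x,T}(\varphi)
 &=\int_{B_T}\int_{[H]}\varphi(gz)\,\diff z\,\diff\rmm_{G/H}(gH)\\
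 &=\frac1l\int_{B_T}\log T_g\,\diff\rmm_{G/H}+c(\varphi)\,\rmm_{G/H}(B_T)
 +O\Big(\calS(\varphi)\int_{B_T}T_g^{-\delta}\,\diff\rmm_{G/H}\Big),
\end{align*}
where $c(\varphi):=\scrD^+(\varphi)+\scrD^-(\varphi)$. We have
$|c(\varphi)|\ll\calS(\varphi)$ and $1=\rmm_Y(\varphi)\ll\calS(\varphi)$, so the
theorem follows from the volume estimates of Proposition~\ref{prop:vol}. \qed

\subsection{Reduction to a half orbit}\label{sec:reduce}

The main work is the following statement, which does not require
$K_0$-invariance.

\begin{prop}\label{prop:half}
The integral $\scrD^+(\varphi)$ converges and is $O(\calS(\varphi))$. There is
$\delta\in(0,1)$ such that, for all $\varphi\in C_c^\infty(Y)$ and
$r\in k_\infty$, with $T:=T_{u_r}$,
\[
 \int_{s(z)\le\sqrt T}\varphi(u_rz)\,\diff z
 =\frac1{2l}\log T\cdot\rmm_Y(\varphi)+\scrD^+(\varphi)
 +O\big(\calS(\varphi)T^{-\delta}\big).
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:equi} assuming Proposition~\ref{prop:half}]
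Put $s_g:=(\hgt{ge_2}/\hgt{ge_1})^{1/2}$, and split the integral into
\[
 J^+(g):=\int_{s(z)\le s_g}\varphi(gz)\,\diff z,\qquad
 J^-(g):=\int_{s(z)\ge s_g}\varphi(gz)\,\diff z .
\]
As $s_{gh_t}=s_g/\Nm(t)$, both $J^\pm(g)$ and $T_g$ depend only on the double
coset $K_0gH$. By the Iwasawa decomposition $G=K_0UH$, we may therefore take
$g=u_r$. Then $s_g=\sqrt{T_g}$, and the proposition evaluates $J^+(g)$.

Now conjugate $g$, $\Gamma$ and $\varphi$ by
$\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]\in K_0$. This
preserves $K_0$, $H$, $T_g$ and $\diff z$, inverts $s$ and $s_g$, and exchanges
$U^+$ with $U^-$. It therefore exchanges $J^+$ with $J^-$ and $\scrD^+$ with
$\scrD^-$. So the result for $J^+$, applied to the conjugate lattice, gives the
same formula for $J^-(g)$ with $\scrD^-$ in place of $\scrD^+$. Add the two
formulas.
\end{proof}

\begin{rmk}
Suppose that $\varphi$ is not $K_0$-invariant, and choose $b_\pm\in K_0$ with
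$g\in b_\pm U^\pm H$. The same proof gives Theorem~\ref{thm:equi} with second
term $\scrD^+(\varphi\circ b_+)+\scrD^-(\varphi\circ b_-)$.
\end{rmk}

\subsection{Fourier coefficients on closed horospheres}\label{sec:fourier}

For $t\in k_\infty^\times$ and $\xi\in\Lambda^*$, define
\[
 a_\xi(t):=\int_\T\varphi(h_tu_v\Gamma)\,e(-\xi v)\,\diff v .
\]
In particular $a_0(t)=\varphi_+(h_t\Gamma)$. The next lemma is the number field
form of \cite[Proposition 2.2]{KK18}, and we include the usual proof.

\begin{lem}\label{lem:fourier}
There is $\kappa\in(0,1)$ such that, if $|t_\nu|\gg1$ for all $\nu$, then
\[
 a_\xi(t)=\one_{\{\xi=0\}}\,\rmm_Y(\varphi)
 +O\big(\calS(\varphi)(1+|\xi|)^d\Nm(t)^{-\kappa}\big).
\]
\end{lem}

\begin{proof}
By \eqref{eq:lip} we may assume that $\Nm(t)\ge1$. Let $P:=HU^-$, a group of
dimension $2l$. The map $(p,v)\mapsto pu_v$ identifies $P\times\T$ with an open
subset of $G/(U\cap\Gamma)$. On this subset $\rmm_G=\diff p\,\diff v$, for a
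suitable left Haar measure $\diff p$.

For $\eta\in(0,1]$, choose a smooth probability density $\beta$ on $P$,
supported within distance $\eta$ of $1$, whose derivatives of order at most $d$
are $O(\eta^{-2l-d})$. Let $\psi\in C_c^\infty(Y)$ be the sum of the function
$pu_v\mapsto\beta(p)e(-\xi v)$ over the fibres of $G/(U\cap\Gamma)\to Y$. This
function is supported in a fixed compact set, which meets each fibre in
boundedly many points. Hence
\[
 \calS(\psi)\ll\eta^{-2l-d}(1+|\xi|)^d,\qquad \rmm_Y(\psi)=\one_{\{\xi=0\}} .
\]
Conjugation by $h_t$ fixes $H$ pointwise and sends $u^-_r$ to $u^-_{t^{-2}r}$.
So $h_tph_t^{-1}$ is within $O(\eta)$ of $1$ on the support of $\beta$.
Unfolding and using \eqref{eq:lip}, we get
\begin{align*}
 \int_Y\varphi(h_ty)\psi(y)\,\diff\rmm_Y(y)
 &=\int_P\int_\T\varphi(h_tph_t^{-1}\cdot h_tu_v\Gamma)\,\beta(p)e(-\xi v)\,
 \diff v\,\diff p\\
 &=a_\xi(t)+O(\eta\,\calS(\varphi)).
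\end{align*}
Apply Theorem~\ref{thm:mix} to the left side, and take $\eta=\Nm(t)^{-\kappa}$
with $\kappa:=\kappa_0/(2l+d+1)$.
\end{proof}

By (F3), $\varphi_+(z)=0$ when $s(z)<c$. When $s(z)\ge1$, (F2) gives a
representative with $|t_\nu|\asymp s(z)^{1/l}$, so the lemma yields
$\varphi_+(z)=\rmm_Y(\varphi)+O(\calS(\varphi)s(z)^{-\kappa})$. Thus
$\scrD^+(\varphi)$ converges and is $O(\calS(\varphi))$. Moreover, for $T\ge1$,
\begin{equation}\label{eq:constant}
 \int_{s(z)\le\sqrt T}\varphi_+(z)\,\diff z
 =\frac1{2l}\log T\cdot\rmm_Y(\varphi)+\scrD^+(\varphi)
 +O\big(\calS(\varphi)T^{-\kappa/2}\big).
\end{equation}

\subsection{Effective equidistribution of a half orbit}\label{sec:half}

We now prove Proposition~\ref{prop:half}. Fix $r$ and define $w\in k_\infty$ by
$w_\nu:=(1+|r_\nu|^2)^{1/2}\ge1$, so that $T=\Nm(w)$. Keeping this $T$ fixed,
put
\[
 I(r'):=\int_{s(z)\le\sqrt T}\varphi(u_{r'}z)\,\diff z\qquad(r'\in k_\infty).
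\]
By (F3), the integrand vanishes for $s(z)<c$. Let $\ep\in(0,\frac12]$, to be
chosen at the end.

\subsubsection*{Step 1: moving $r$ in a box}
We claim that, for $\zeta\in k_\infty$ with $|\zeta|\le1$,
\begin{equation}\label{eq:move}
 I(r+\ep w\zeta)=I(r)+O\big(\ep\,\calS(\varphi)\log 2T\big).
\end{equation}
Let $\alpha$ be the principal square root of $1+\ep\zeta\bar r/w$, and let
$v:=\ep\zeta/w$. Then $|\alpha-1|\le\ep$ and $|v|\le\ep$. Since
$w^2=1+r\bar r$, we have $r+\ep w\zeta=\alpha^2r+v$. In other words,
\[
 u_{r+\ep w\zeta}=p\,u_r\,h_\alpha^{-1},\qquad\text{where } p:=u_vh_\alpha
 \text{ is within $O(\ep)$ of $1$}.
\]
The measure $\diff z$ is $H$-invariant, so
\[
 I(r+\ep w\zeta)=\int_{s(z)\le\sqrt T/\Nm(\alpha)}\varphi(p\,u_rz)\,\diff z .
\]
Moving the cutoff back to $\sqrt T$ changes the domain by a set of measure
$O(\ep)$. By (F3), both $\varphi(pu_rz)$ and $\varphi(u_rz)$ vanish for
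$s(z)<2^{-l}c$. The rest of the domain has measure $O(\log2T)$, and there the two
functions differ by $O(\ep\calS(\varphi))$. This proves \eqref{eq:move}.

\subsubsection*{Step 2: the average over the box at one point}
Fix a smooth probability density $\rho$ on $k_\infty$ supported in
$\{|\zeta|\le1\}$, and let $M:=d+2l+1$. Its Fourier transform
$\hat\rho(\xi):=\int\rho(\zeta)e(\xi\zeta)\,\diff\zeta$ is $O(|\xi|^{-M})$. We
claim that, for every $z\in[H]$ such that $s:=s(z)$ lies in $[c,\sqrt T]$,
\begin{equation}\label{eq:point}
 \int\varphi(u_{r+\ep w\zeta}\,z)\,\rho(\zeta)\,\diff\zeta
 =\varphi_+(z)+O\Big(\calS(\varphi)\,\ep^{-M}\,\frac{s^{2-\kappa}}{T}\Big).
\end{equation}
Choose $\theta\in[0,1]$ with $s^2\asymp T^\theta$. By (F2), applied to
$\tau=w^{\theta/2}$, we can write $z=h_t\Gamma$ with
$|t_\nu|^2\asymp w_\nu^\theta$. With $R:=wt^{-2}$, we then have
\[
 |t_\nu|\gg1\ \text{ and }\ |R_\nu|\gg1\ \text{ for all }\nu,
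 \qquad \Nm(R)=T/s^2 .
\]
Now $u_{r+\ep w\zeta}h_t=h_tu_{t^{-2}r+\ep R\zeta}$, and the smooth function
$v\mapsto\varphi(h_tu_v\Gamma)$ on $\T$ has an absolutely convergent Fourier
series. So the left side of \eqref{eq:point} equals
\[
 \sum_{\xi\in\Lambda^*}a_\xi(t)\,e(\xi t^{-2}r)\,\hat\rho(\ep R\xi).
\]
The term $\xi=0$ is $\varphi_+(z)$. For $\xi\ne0$ we have $|\xi|\gg1$, and there
are two lower bounds for $|R\xi|$, the second coming from (F1):
\[
 |R\xi|\gg|\xi|,\qquad |R\xi|^l\ge\Nm(R)\Nm(\xi)\gg T/s^2 .
\]
Together they give
\[
 \hat\rho(\ep R\xi)\ll\ep^{-M}\,|R\xi|^{-l}\,|R\xi|^{-d-l-1}
 \ll\ep^{-M}\,\frac{s^2}{T}\,|\xi|^{-d-l-1}.
\]
By Lemma~\ref{lem:fourier}, $a_\xi(t)\ll\calS(\varphi)|\xi|^ds^{-\kappa}$. As
$\Lambda^*$ has rank $l$, the series $\sum_{\xi\ne0}|\xi|^{-l-1}$ converges, and
\eqref{eq:point} follows.

\subsubsection*{Step 3: conclusion}
Average \eqref{eq:move} against $\rho$, exchange the two integrals, and insert
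\eqref{eq:point}. Points with $s(z)<c$ contribute nothing, and
$\int_0^{\sqrt T}s^{2-\kappa}\frac{\diff s}{s}\ll T^{1-\kappa/2}$. Hence
\[
 I(r)=\int_{s(z)\le\sqrt T}\varphi_+(z)\,\diff z
 +O\Big(\calS(\varphi)\big(\ep\log2T+\ep^{-M}T^{-\kappa/2}\big)\Big).
\]
Take $\ep:=\frac12T^{-\kappa/(2M+2)}$ and apply \eqref{eq:constant}. This proves
Proposition~\ref{prop:half} for any positive $\delta<\kappa/(2M+2)$, and with it
Theorem~\ref{thm:equi}. \qed

\appendix

\section{Volumes by the hyperbola method}\label{app:vol}

We keep the notation of Sec.~\ref{sec:count}, so the stabilizer of $x$ is $H$.

\begin{prop}\label{prop:vol}
There are $c_1,c_2,\delta'>0$ and monic polynomials $p_1,p_2$ of degrees $n$ and
$n-1$ such that, for $T\ge2$,
\begin{align*}
 \frac1l\int_{B_T}\log T_g\,\diff\rmm_{G/H}&=c_1Tp_1(\log T)+O(T^{1-\delta'}),\\
 \rmm_{G/H}(B_T)&=c_2Tp_2(\log T)+O(T^{1-\delta'}).
\end{align*}
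For each $\delta\in(0,1)$ we also have
$\int_{B_T}T_g^{-\delta}\,\diff\rmm_{G/H}\ll T^{1-\delta/2}$.
\end{prop}

Say that a positive Radon measure $\mu$ on $(0,\infty)$ has \emph{type $j$} if it
vanishes near $0$ and satisfies $\mu((0,T])=TQ(\log T)+O(T^{1-\delta})$ for
$T\ge1$, with some $\delta>0$ and some polynomial $Q$ of degree exactly $j$. The
leading coefficient of $Q$ is then positive. We write $*$ for multiplicative
convolution.

\begin{lem}\label{lem:conv}
If $\mu$ has type $j$ and $\lambda$ has type $0$, then $\mu*\lambda$ has type
$j+1$.
\end{lem}

\begin{proof}
After dilating, we may assume that both measures are supported in $[1,\infty)$.
Let $A$ and $B$ be the distribution functions of $\mu$ and $\lambda$, and let
$\delta\in(0,1)$ work for both. Then
\[
 (\mu*\lambda)((0,T])=\int_{s\le\sqrt T}B(T/s)\,\diff\mu(s)
 +\int_{s\le\sqrt T}A(T/s)\,\diff\lambda(s)-A(\sqrt T)B(\sqrt T).
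\]
By partial summation, the integral of $s^{-1}(\log s)^i$ over $[1,X]$ against
either measure is a polynomial in $\log X$ plus $O(X^{-\delta/2})$. Insert the
asymptotic formulas for $A$ and $B$ into the identity above. In the integrals
$T/s\ge\sqrt T$, so their error terms are $O(T^{1-\delta/2}s^{-1})$. Altogether
we obtain $T$ times a polynomial in $\log T$, plus $O(T^{1-\delta/5})$.

To find the degree, note that $B(X)\ll X$ for all $X$, and $B(X)\gg X$ for large
$X$. Also $\int_{s\le X}s^{-1}\diff\mu(s)\asymp(\log X)^{j+1}$ for large $X$.
Hence $(\mu*\lambda)((0,T])=\int_{s\le T}B(T/s)\,\diff\mu(s)\asymp
T(\log T)^{j+1}$ for large $T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:vol}]
The measure $\rmm_{G/H}$ is a product of invariant measures on the local
quotients $G_\nu/H_\nu$. Fix $\nu$. By the Iwasawa decomposition, the local
measure is the image of a Haar measure $\diff b\,\diff r$ on
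$K_{0,\nu}\times k_\nu$ under $(b,r)\mapsto bu_rH_\nu$. Let $\mu_\nu$ be its
image under $gH_\nu\mapsto\norm{gx}^{n_\nu}$. Let $\mu_\nu'$ be the image of the
same measure weighted by $\log T_{bu_r}=\frac{n_\nu}2\log(1+|r|^2)$. Both vanish
near $0$, since $q(gx)=m$.

In the adjoint representation $x$ is a nonzero diagonal matrix, so
$u_rx=x+rx'$ with $x'\ne0$. Therefore, uniformly in $b$,
\begin{equation}\label{eq:linear}
 \norm{bu_rx}=\norm{r\,bx'}+O(1).
\end{equation}
The sets $E_b:=\{r\mid\norm{r\,bx'}\le1\}$ lie between two fixed balls about $0$.
By \eqref{eq:linear}, the set $\{r\mid\norm{bu_rx}^{n_\nu}\le T\}$ differs from
$T^{1/n_\nu}E_b$ by a set of measure $O(T^{1/2})$, on which the weight is
$O(\log T)$. Replacing the weight by $\log|r|^{n_\nu}$ changes its integral over
$T^{1/n_\nu}E_b$ by $O(\log T)$. Rescaling $r$, we find for $T\ge2$ that
\begin{align*}
 \mu_\nu((0,T])&=T\int\vol(E_b)\,\diff b+O(T^{1/2}),\\
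 \mu'_\nu((0,T])&=T\log T\int\vol(E_b)\,\diff b
 +T\iint_{r\in E_b}\log|r|^{n_\nu}\,\diff r\,\diff b+O(T^{1/2}\log T).
\end{align*}
So $\mu_\nu$ has type $0$ and $\mu'_\nu$ has type $1$.

The image of $\rmm_{G/H}$ under $gH\mapsto\hgt{gx}$ is the convolution of all
the $\mu_\nu$. By Lemma~\ref{lem:conv} it has type $n-1$. Since $\log T_g$ is the
sum of the local weights, the image of $\log T_g\,\diff\rmm_{G/H}$ is a sum of
$n$ such convolutions, each with one factor $\mu_\nu$ replaced by $\mu'_\nu$. It
therefore has type $n$. This proves the two asymptotic formulas.

Finally, \eqref{eq:linear} gives $\hgt{gx}\ll T_g$. A dyadic decomposition in
$\hgt{gx}$ then bounds $\int_{B_T}T_g^{-\delta}\,\diff\rmm_{G/H}$ by
$O(T^{1-\delta}(\log T)^{n-1})$.
\end{proof}

\section{Removing the smoothing}\label{app:sharp}

In \cite[App.~C]{Zha26} the passage to the unsmoothed count is made for
$\Gamma=\SL_2(\calO_k)$, through the meromorphic continuation of Eisenstein
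series. That method also identifies the second constant. If one asks only for
the existence of the constant, and the norm is $K_0$-invariant, then
monotonicity in $T$ is enough, for every arithmetic $\Gamma$.

\begin{prop}
Suppose that $K_0$ preserves $\hgt{\cdot}$ on $k_\infty^3$. Then there are
$c_0\in\R$ and $\delta''>0$ such that
\[
 N_{\Gamma x,T}=c_1Tp_1(\log T)+c_0c_2Tp_2(\log T)+O(T^{1-\delta''}).
\]
\end{prop}

\begin{proof}
Write $V_i(T):=c_iTp_i(\log T)$ and, for large $T$, put
$F(T):=(N_{\Gamma x,T}-V_1(T))/V_2(T)$. For $\ep\in(0,1]$, take a ball about $1$
in $G$, of radius $\asymp\ep$, whose elements change $\hgt{\cdot}$ by a factor
between $e^{-\ep}$ and $e^{\ep}$. Sum a smooth probability density on this ball
over $\Gamma$, and average over $K_0$. This gives a $K_0$-invariant
$\varphi_\ep\ge0$, supported in a fixed compact set, with $\rmm_Y(\varphi_\ep)=1$
and $\calS(\varphi_\ep)\ll\ep^{-L}$, where $L:=3l+d$. By construction,
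\[
 N_{\Gamma x,e^{-\ep}T}(\varphi_\ep)\le N_{\Gamma x,T}
 \le N_{\Gamma x,e^{\ep}T}(\varphi_\ep).
\]
Let $\delta$ be as in Theorem~\ref{thm:count}, and set $\delta':=\delta/(L+1)$.
For $\ep\ge T^{-\delta'}$ we have $\ep^{-L}T^{-\delta}\le\ep$, so that theorem
gives
\[
 F(T)=c(\varphi_\ep)\big(1+O(\ep)\big)+O(\ep\log T).
\]
The choice $\ep=1$ shows that $F(T)\ll\log T$. For small $\ep\ge T^{-\delta'}$ it
follows that $c(\varphi_\ep)\ll\log T$, and hence that
$F(T)=c(\varphi_\ep)+O(\ep\log T)$.

Apply this with the same $\ep=T^{-\delta'}$ at $T$ and at any $T'\in[T,T^2]$. We
get $F(T')-F(T)\ll T^{-\delta'}\log T$. Summing along $T,T^2,T^4,\dots$ shows
that $F$ has a limit $c_0$ at infinity, and that
$F(T)=c_0+O(T^{-\delta'}\log T)$. Multiplying by $V_2(T)$ proves the proposition
for any positive $\delta''<\delta'$.
\end{proof}

\end{document}
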